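\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tm}{T_{\rm mix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The largest cluster in and below the critical window]{Diameter and mixing time of the largest percolation cluster in and below the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Nachmias proved that, under the finite triangle condition, the largest component $\C_1$ in the critical window has diameter of order $n^{1/3}$ and mixing time of order $n$. We show that the diameter is of order $|\C_1|^{1/2}$ and the mixing time of order $|\C_1|^{3/2}$ for every $p$ between $0$ and the top of the window, provided that random walk on the graph is more than eight-dimensional. This covers the hypercube, where it confirms a prediction of Hulshof and Nachmias, and high-dimensional tori. We also show that the number eight cannot be lowered.
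\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $G$ be a finite connected transitive graph with $n$ vertices and degree $d$, and fix a vertex $0$. Let $G_p$ be bond percolation on $G$ with parameter $p$ and let $\C(x)$ be the component of $x$. Put
$$T_p(x,y)=\prob_p(x\lr y),\qquad \chi=\chi(p)=\E_p|\C(0)|,\qquad L=\log(e+n/\chi^3).$$
Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, we define $p_c=p_c(G,\lambda)$ by $\chi(p_c)=\lambda n^{1/3}$. Their \emph{finite triangle condition} is
\begin{equation}\label{triangle}
T_{p_c}^3(x,y)\le \one_{\{x=y\}}+a_0\qquad\text{for all }x,y,
\end{equation}
where the power is a matrix power. Let $P$ be the transition matrix of simple random walk on $G$. We measure the dimension of $G$ by the bound
\begin{equation}\label{heat}
e^{-t(I-P)}(0,0)\le K\big(t^{-D/2}+n^{-1}\big)\qquad\text{for all }t\ge1 .
\end{equation}
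Let $\C_1$ be a largest component of $G_p$, chosen uniformly in case of a tie. We write $\diam(\C_1)$ for its diameter in its own graph metric and $\Tm(\C_1)$ for the total variation mixing time of lazy simple random walk on it. Our main theorem is the following.

\begin{theorem}\label{main}
For every $D>8$ and $K<\infty$ there is $a_0>0$ with the following property. Given $\lambda,A,\eps>0$ there is $B=B(\eps,\lambda,A,D,K)$ such that, if $G$ satisfies \eqref{triangle} and \eqref{heat} and
$$0\le p\le p_c+Ad^{-1}n^{-1/3},$$
then, with $v=|\C_1|-1$,
\begin{enumerate}
\item $\prob_p\big(\diam(\C_1)\in[B^{-1}v^{1/2},Bv^{1/2}]\big)\ge1-\eps$,
\item $\prob_p\big(\Tm(\C_1)\in[B^{-1}v^{3/2},Bv^{3/2}]\big)\ge1-\eps$,
\item $\prob_p\big(|\C_1|\in[B^{-1}\chi^2L,B\chi^2L]\big)\ge1-\eps$ if $p\ge p_c/2$.
\end{enumerate}
\end{theorem}

Without \eqref{heat} we obtain a smaller range of $p$.

\begin{theorem}\label{second}
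There is an absolute constant $a_0>0$ such that the conclusions of Theorem \ref{main} hold, with $B=B(\eps,\lambda,A,K)$, when \eqref{heat} is replaced by the assumption that $p\ge p_c$ or
\begin{equation}\label{square}
T_p^4(0,0)\le K\chi L^{-3}.
\end{equation}
\end{theorem}

For $p\le p_c$ we have $T_p^4(0,0)\le\chi T_p^3(0,0)\le2\chi$, and $L$ is bounded in the critical window. So Theorem \ref{second} contains the main theorem of Kozma and Nachmias \cite{KN}. The next result shows that the triangle condition alone does not give the whole range, and that the threshold in Theorem \ref{main} is the right one.

\begin{theorem}\label{sharp}
For every $D<8$ there is $K$ with the following property. For every $a_0>0$ there are $\lambda>0$, a sequence of graphs satisfying \eqref{triangle} and \eqref{heat}, and parameters $p<p_c$, for which $\diam(\C_1)/|\C_1|^{1/2}\to\infty$ in probability.
\end{theorem}

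\noindent{\bf Remark.} Theorem \ref{main} applies, with $\lambda$ small, to the hypercube $\{0,1\}^m$ and the tori $\Z_r^m$ for all large $m$, and to large, sufficiently spread-out tori of any dimension $m\ge9$. In each case \eqref{triangle} is proved in \cite{BCHSS2}. For $\Z_r^m$, $r\ge2$, the left side of \eqref{heat} is $\rho(t/m)^m$, where $\rho(u)\le(1+cu)^{-1/2}$ for $u\le r^2$ and $\rho(u)\le r^{-1}(1+Ce^{-cu/r^2})$ for $u\ge r^2$. Splitting at $t=mr^2$ and $t=m^2r^2$ gives \eqref{heat} with $D=10$ and an absolute $K$, for all $m\ge10$. For spread-out tori, the bound $1-\hat P(\omega)\ge c_m\min(1,|\omega|^2)$ of \cite[Section 2]{BCHSS2} gives \eqref{heat} with $D=m$ and $K=K(m)$.

\subsection{Discussion.}
For $p_c/2\le p\le p_c$ put $\xi=d(p_c-p)+n^{-1/3}$. Then $\chi$ is of order $\xi^{-1}$, and Theorem \ref{main} says that
$$\diam(\C_1)\asymp\xi^{-1}\log^{1/2}(2+\xi^3n),\qquad \Tm(\C_1)\asymp\xi^{-3}\log^{3/2}(2+\xi^3n),$$
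in the sense that the ratios and their inverses are tight. Hulshof and Nachmias \cite[Sections 1.2 and 1.3]{HN} predicted the first of these orders for the hypercube and left it open. The range of $p$ cannot be extended upwards: above the window the giant component of the random graph has diameter much smaller than the square root of its volume \cite{DKLP}. We do not decide the case $D=8$.

Below the window, $\C_1$ is produced by a large deviation. The events that describe it have probability exponentially small in $L$, so the polynomial estimates that suffice in the window say little about it. We therefore weight a cluster by $e^{h|\C|}$ with $h>0$, chosen so that the volume of $\C_1$ becomes typical. The proof has three parts.
\begin{enumerate}
\item The tree-graph inequality is almost an equality for the weighted cluster. The error involves a square diagram, which is where the dimension eight enters. We bound it through a differential inequality for the eigenvalues of the weighted two-point matrix.
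\item Fourier inversion turns this into bounds on the volume tail that are sharp up to constants.
\item With these bounds, the geometry of a cluster conditioned to be large follows from first moment estimates.
\end{enumerate}

\subsection{The cluster conditioned on its volume.}
Write $\C=\C(0)$ and $S(k)=\prob_p(|\C|\ge k)$. Let $\prob_k$ and $\E_k$ denote probability and expectation conditioned on $|\C|\ge k$. Theorems \ref{main} and \ref{second} rest on the following.

\begin{theorem}\label{cond}
Under the assumptions of Theorem \ref{main} or Theorem \ref{second} there are constants $L_0,c,C$, not depending on $G$ or $p$, such that the following holds whenever $0<p\le p_c$, $L\ge L_0$ and $16\chi^2\le k\le\chi^2L^{6/5}$.
\begin{enumerate}
\item $\E_k|\C|^2\le Ck^2$. If $pd\ge1/4$, then $S(k)\ge c\chi^2k^{-3/2}e^{-Ck/\chi^2}$.
\item For every $\delta>0$ there is $B\ge16$, not depending on $G$, $p$ or $k$, such that if $k\ge B\chi^2$, then with $\prob_k$-probability at least $1-\delta$,
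\begin{equation}\label{good}
|\C|\le Bk,\qquad B^{-1}\le\frac{\diam(\C)}{k^{1/2}}\le B,\qquad B^{-1}\le\frac{\Tm(\C)}{k^{3/2}}\le B .
\end{equation}
\end{enumerate}
\end{theorem}

We collect the known results that we need. Let $B(x,r)$ be the ball in the graph metric of $G_p$. Let $\Gamma_p(r)$ be the supremum, over subgraphs of $G$, of the probability that in percolation on the subgraph some vertex is at distance exactly $r$ from $0$.

\begin{theorem}\label{known}
Assume \eqref{triangle} with $a_0$ a sufficiently small constant.
\begin{enumerate}
\item \cite[Theorems 1.1, 1.2]{BCHSS1} We have $1-1/\chi(p_c)\le dp_c\le2$. For $p\le p_c$, the quantity $1/\chi(p)-1/\chi(p_c)$ lies between $d(p_c-p)/2$ and $d(p_c-p)$.
\item \cite[Theorem 1.3]{BCHSS1}, \cite[Theorem 1.1]{KN} If $|p-p_c|\le Ad^{-1}n^{-1/3}$, then $\chi\asymp n^{1/3}$. Moreover $|\C_1|/n^{2/3}$, $\diam(\C_1)/n^{1/3}$ and $\Tm(\C_1)/n$ lie in $[B^{-1},B]$ with probability at least $1-\eps$ for large $n$, where $B=B(\eps,\lambda,A)$.
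\item \cite[Theorems 1.2, 2.3]{KN} $\Gamma_p(r)\le C(\lambda)/r$ for $p\le p_c$.
\item \cite[Proposition 5.1]{AN} $S(k)\le(e/k)^{1/2}e^{-k/(2\chi^2)}$ for $k\ge\chi^2$.
\end{enumerate}
\end{theorem}

In part (3), Theorem 2.3 of \cite{KN} applies below the window because its hypothesis, an upper bound on $S(k)$, is monotone in $p$.

\medskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{second}.}
Choose $M$ large in terms of $\eps$, put $\delta=M^{-2}$, take $B$ from Theorem \ref{cond}, and then choose $L_1$ large. The statements are trivial if $p=0$ or $n$ is bounded. If $p\ge p_c$ or $L\le L_1$, they follow from parts (1) and (2) of Theorem \ref{known}. So assume $0<p<p_c$ and $L>L_1$.

Let $k$ be the largest integer with $nS(k)\ge Mk$. Theorem \ref{known}(4) gives $k\le2\chi^2L$. If $pd\ge1/4$, which is the case when $p\ge p_c/2$, then Theorem \ref{cond}(1) gives $k\ge c\chi^2L\ge B\chi^2$. If instead $k<B\chi^2$, then $pd<1/4$ and $\chi\le4/3$. In that case $k'=\lceil2B\rceil$ exceeds $k$, so
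$$\prob_p(|\C_1|\ge j)\le nS(k')\,j^{-3}\,\E_{k'}|\C|^2\le CM(k'/j)^3\qquad(j\ge k').$$
Thus $|\C_1|$ is bounded with probability $1-\eps$, and (1) and (2) are trivial. We may therefore assume $k\ge B\chi^2$.

Let $Z$ be the number of vertices in components of size at least $k$. The BK inequality gives $\operatorname{Var}Z\le n\E[|\C|;|\C|\ge k]\le Ck\,\E Z$, so $\prob_p(Z\le\E Z/2)\le C/M$. Call a component \emph{$j$-bad} if it has at least $j$ vertices and violates \eqref{good} with $j$ in place of $k$. The expected number of $(k+1)$-bad components is at most $\delta nS(k+1)/(k+1)\le\delta M$. Let $Z'$ be the number of vertices in $k$-bad components, so that $\E Z'\le\delta\E Z$. If $|\C_1|=k$, then given $G_p$ the chosen component is $k$-bad with probability $Z'/Z$. Hence, outside an event of probability $C/M+\delta M+2\delta\le\eps$, we have $|\C_1|\ge k$ and $\C_1$ satisfies \eqref{good} for $k$ or for $k+1$. \qed

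\subsection{Related work.}
In the window, the orders of the diameter and mixing time come from \cite{NP,KN,HH}, and the metric scaling limit for the hypercube is established in \cite{BBN}. Below the window the closest work is \cite{HN}. For $\xi\to0$ it gives the order of $|\C_1|$ under a strong form of the triangle condition, so part (3) of Theorem \ref{main} is essentially known there. Under further assumptions, which hold for the hypercube, it also determines the \emph{maximum} of the diameter and of the mixing time over all components. These are of order $\xi^{-1}L$ and $\xi^{-3}L^2$, and by Theorem \ref{main} they are not attained by $\C_1$.

Hara and Slade \cite[Section 1.6]{HS2} argued heuristically that large subcritical clusters should be mean-field only above eight dimensions, like the lattice animals treated in \cite{HS1}. The gluing argument of Lemma \ref{glue} descends from \cite{AN,BA}. The idea of replacing the lace expansion by a pair of opposite inequalities, at the price of a small loss in an exponent, is from Duminil-Copin, Markar, Panis and Slade \cite{DMPS}, who work on $\Z^d$. Positivity of the two-point matrix is used to compare diagrams in \cite{Hu}. The thin levels and the cutsets in Section \ref{s:geom} adapt arguments of \cite{NP,KN0}.

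\section{Proofs}

Until Section \ref{s:sharp} we work in the setting of Theorem \ref{cond} and write $q=pd$. Since $L\ge L_0$, the graph is large and $\chi(p_c)\ge2$. Applying \eqref{triangle} to an edge gives $p_c\le a_0$. Hence
$$q\le2,\qquad d\ge1/(2a_0),\qquad\chi\le1+q\chi,$$
the last by the BK inequality. The constants $c,C$ are absolute, except that in Section \ref{s:geom} they may depend on $\lambda$. A small parameter $\eta$ is chosen first, depending only on $D$. Then $a_0$ is taken small and $L_0$ large.

\subsection{The weighted cluster.}
We use the BK inequality \cite{BK} in the following form. If $\Phi$ is an increasing function of $r$ edge sets and $G_p^1,\dots,G_p^r$ are independent, then
$$\E\max\{\Phi(\omega_1,\dots,\omega_r):\omega_i\subset G_p\text{ disjoint}\}\le\E\,\Phi(G_p^1,\dots,G_p^r).$$
The usual proof applies. Give one edge at a time an independent copy for each argument. Conditionally on the other edges this does not decrease the expectation, since the argument that gains most from the edge still receives it with probability $p$.

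We apply this by \emph{cutting} a spanning tree of a cluster, that is, by deleting a few of its edges. To bound an increasing function of the sizes of the pieces, we may treat the pieces as independent clusters containing their marked vertices, and pay a factor $p$ for each deleted edge. To cut at the \emph{median} $u$ of $x_1,x_2,x_3$ means to delete the first edge from $u$ towards $x_i$, for each $i\in\{2,3\}$ with $x_i\ne u$.

For $h\ge0$ write $z=e^h$, and put
$$\mu_j=qj\,\prob_p(|\C|=j),\qquad X=X(h)=\sum_j\mu_jz^j,\qquad\Psi(x)=x(1+x)^2 .$$
A deleted edge, followed by a piece of size $j$ in which one marked vertex is summed over, has total weight $\mu_j$. Let $\mu^{(2)}=(\delta_0+\mu)*(\delta_0+\mu)$ and $\nu=\mu*\mu^{(2)}$. Write $\bar a(l)=\sum_{j\ge l}a_j$ for the tail of a sequence $a$. Cutting at a median gives
\begin{equation}\label{tree}
\sum_{j\ge l}j\mu_j\le\bar\nu(l)\quad\text{for all }l,\qquad X'\le\Psi(X).
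\end{equation}
Let $\piv(x,y)$ be the number of open pivotal edges for $x\lr y$. The main step is to reverse \eqref{tree}.

\begin{lemma}\label{ode}
If $1\le X\le\chi L^{3/5}$, then $q\E z^{|\C|}\le q+10/\chi$ and
$$X'\ge(1-C\eta)\Psi(X),\qquad q\sum_y\E\big[z^{|\C|}\piv(0,y)\big]\ge(1-C\eta)X^2 .$$
\end{lemma}

Call $h$ \emph{admissible} if $4\chi\le X(h)\le\chi L^{3/5}$, and put $w=\lceil\chi^2/4\rceil$. Integrating Lemma \ref{ode} shows that for admissible $h$,
\begin{equation}\label{gap}
h-h'\le CX(h')^{-2}\qquad\text{whenever }h'\le h\text{ and }X(h')\ge1 .
\end{equation}
We have $X(0)=q\chi\le2\chi$ and $X\le X'\le\Psi(X)$. So an admissible $h$ is at least $c\chi^{-2}$, and it is at most $C\chi^{-2}$ if $q\ge1/4$. If $w\ge2$ then $\chi>2$ and $q>1/2$. Thus in all cases
\begin{equation}\label{hw}
hw\ge c,\qquad z^{w-1}\le C .
\end{equation}
Using \eqref{gap} with $X(h')=\sqrt j$ we also get
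\begin{equation}\label{trunc}
\sum_i\mu_iz^{\min(i,2j)}\le C\sqrt j\qquad(16\chi^2\le j\le X^2).
\end{equation}

\begin{lemma}\label{tails}
Let $h$ be admissible. For all integers $l$,
$$z^l\sum_{j\ge l}j\mu_j\le CwX,\qquad z^l\,\overline{\mu^{(2)}}(l)\le Cw,$$
and $z^l\bar\mu(l)\le Cwl^{-1/2}$ for $l\ge1$. If $X^2=k$ is an integer, then $qz^kS(k)\ge cwk^{-3/2}$.
\end{lemma}

We derive Theorem \ref{cond} from these two lemmas before proving them.

\subsection{Proof of Theorem \ref{cond}.}\label{s:geom}
Choose $h$ with $X=\sqrt k$. Part (1) is immediate from Lemma \ref{tails}. For part (2) we may assume that $k/\chi^2$ is large. By Lemma \ref{tails}, every nonnegative random variable $U$ satisfies
\begin{equation}\label{transfer}
\E_kU\le Cw^{-1}k^{3/2}\cdot qz^k\,\E[U;|\C|\ge k].
\end{equation}

For $y\in\C$, let $N_j(y)$ be the number of open oriented edges $(a,b)$ for which $\C$ can be partitioned into two connected sets, one containing $0,a$ and the other $b,y$, the smaller having at most $j$ vertices. Cut at $(a,b)$. The weight of the resulting pairs of pieces is at most $\overline{\mu*\mu}(k)\le Cwz^{-k}$. For $16\chi^2\le j\le k/2$ it is also at most
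$$2\sum_i\mu_i\,\bar\mu\big(k-\min(i,j)\big)\le C\sqrt j\,wk^{-1/2}z^{-k},$$
by \eqref{trunc}. Therefore
\begin{equation}\label{cuts}
\E_k\sum_yN_\infty(y)\le Ck^{3/2},\qquad\E_k\sum_yN_j(y)\le Ck\sqrt j .
\end{equation}

\medskip\noindent\emph{Step 1: no ball is very thin.} Let $j_0=16\chi^2$. We show that for large $b$,
\begin{equation}\label{thin}
\prob_k\big(|B(x,b\sqrt k)|\le j_0\text{ for some }x\in\C\big)\le C/b .
\end{equation}
If $\chi\le2$ this is trivial, so assume $\chi>2$. Then $q>1/2$ and $z^{j_0}\le C$. We first claim that
\begin{equation}\label{thin0}
\prob_k\big(|B(0,r)|\le j\big)\le C(j/r^2)^2\qquad(r>0,\ j\le j_0).
\end{equation}
We may assume $r\le j\le r^2/100$, as otherwise the event is empty or the bound is trivial.

Explore $\C$ level by level. On the event in question there is a first level $t_1\in[r/5,2r/5]$ with at most $10j/r$ vertices, and a first such level $t_2\in[4r/5,r]$. The exploration reaches level $\lfloor r/5\rfloor$ with probability at most $C/r$. Given the exploration up to $t_1$, it continues for $\lfloor r/5\rfloor$ more levels with probability at most $(10j/r)\Gamma_p(\lfloor r/5\rfloor)\le Cj/r^2$. Given the exploration up to $t_2$, the remaining volume is dominated by a sum $\Sigma$ of $N\le10j/r\le4\chi$ independent copies of $|\C|$. Lemma \ref{ode} gives $(\E z^{|\C|})^N\le C$. Expanding $\Sigma^2$ and using Lemma \ref{tails},
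$$l^2z^l\,\prob(\Sigma\ge l)\le z^l\,\E[\Sigma^2;\Sigma\ge l]\le C(NwX+N^2w)\le CNw\sqrt k .$$
With $l=\lceil k-j\rceil$ this gives $\prob(\Sigma\ge l)\le C(j/r)S(k)$. Multiplying the three bounds proves \eqref{thin0}.

Now put $r_i=2^{-i}b\sqrt k$ and $j_i=32^{-i}j_0$. Suppose $|B(x,r_0)|\le j_0$, and let $i$ be the last index with $|B(x,r_i)|\le j_i$. Then $B(x,r_{i+1})$ has more than $j_{i+1}$ vertices, and each such vertex $y$ has $|B(y,r_{i+1})|\le j_i$. By transitivity, the $\prob_k$-expected proportion of vertices of $\C$ with the latter property is bounded by \eqref{thin0}. Hence the probability in \eqref{thin} is at most
$$\prob_k(|\C|>bk)+C\sum_{i\ge0}\frac{bk}{j_{i+1}}\cdot\frac{j_i^2}{r_i^4}\le\frac Cb+\frac{Cj_0}{b^3k}\sum_{i\ge0}2^{-i}\le\frac Cb .$$

\medskip\noindent\emph{Step 2: the upper bounds.} Let $x\in\C$ be farthest from $0$. Take a breadth-first spanning tree rooted at $x$, and let $x=v_0,\dots,v_r=0$ be the path in it. Let $s_i$ be the size of the piece containing $x$ when the edge $v_iv_{i+1}$ is deleted. This piece contains $B(x,i)$. So outside the event in \eqref{thin}, at most $b\sqrt k$ indices have $s_i\le j_0$. At most $24k^{-1}\sum_yN_\infty(y)$ indices have $s_i\ge k/24$, and this has $\prob_k$-expectation at most $C\sqrt k$.

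For $j_0\le j\le k/12$, let $\ell_j$ be the number of indices with $j\le s_i\le2j$. Any three of them cut the tree into four consecutive pieces, the first containing $0$, whose sizes $i_0,\dots,i_3$ satisfy
$$i_0+\sum_{a=1}^3\min(i_a,2j)\ge k,\qquad i_3\ge j .$$
This condition is increasing. The last piece has no free marked vertex, so its weight is $\mu_{i_3}/i_3\le\mu_{i_3}/j$. By \eqref{trunc}, \eqref{transfer} and Lemma \ref{tails},
$$\E_k\binom{\ell_j}3\le Cw^{-1}k^{3/2}\cdot wk^{-1/2}\cdot j^{3/2}\cdot j^{-1}=Ck\sqrt j .$$
Thus $\E_k\ell_j\le Ck^{1/3}j^{1/6}$, and the sum of this over $j=j_0,2j_0,4j_0,\dots$ up to $k/12$ is at most $C\sqrt k$. Since $\diam(\C)\le2r$, we get $\prob_k(\diam(\C)>4b\sqrt k)\le C/b$.

Given a breadth-first exploration of $\C$, each unexamined edge is open with probability $p$. So the number $e(\C)$ of open edges of $\C$ has $\E_ke(\C)\le2\E_k|\C|\le Ck$. The upper bound on the mixing time follows from $\Tm(\C)\le8e(\C)\diam(\C)$, see \cite[Section 4]{NP}.

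\medskip\noindent\emph{Step 3: most vertices are far from $0$.} We claim that
\begin{equation}\label{far}
\E_k|B(0,r)|\le Ck\,(r/\sqrt k)^{1/20}\qquad(\chi\le r\le\sqrt k/4).
\end{equation}
Put $X_r(h)=q\E[z^{|\C|}|B(0,r)|]$. For $y\in B(0,r)$ and $v\in\C$, cut a breadth-first tree rooted at $0$ at the median of $0,y,v$. The pieces containing $0$ and $y$ retain their parts of a path of length at most $r$. This gives
$$X_r'\le X_r(1+X_r)(1+X),\qquad k\cdot qz^k\,\E\big[|B(0,r)|;|\C|\ge k\big]\le CwX_r ,$$
where the second bound uses the estimate on $\mu^{(2)}$. So $\E_k|B(0,r)|\le CkX_r/X$.

Consider first the smaller value of $h$ at which $X=4r$. Give the pair $(G_p,y)$ a probability proportional to $z^{|\C|}\one_{\{y\in\C\}}$. Under this law $\piv(0,y)$ has mean at least $3X/4$, by Lemma \ref{ode}. Cutting at one or two pivotal edges shows that its second moment is at most $X+2X^2\le3X^2$. By Cauchy--Schwarz it exceeds $X/4=r$ with probability at least $1/12$. Hence $X_r/X\le11/12$ at this point. As long as $X_r/X\le11/12$,
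$$\frac{d\log(X_r/X)}{d\log X}\le\frac{1+X_r}{(1-C\eta)(1+X)}-1\le-\frac1{20}.$$
Integrating up to $X=\sqrt k$ proves \eqref{far}.

\medskip\noindent\emph{Step 4: the lower bounds.} Fix a small $\gamma>0$, assume $k\ge16\gamma^{-4}\chi^2$, and put $r=\lfloor\gamma\sqrt k\rfloor$ and $j=\gamma^4k$. By \eqref{cuts}, \eqref{far} and Markov's inequality, with $\prob_k$-probability at least $1-C\gamma^{1/20}$ there is $y\in\C\setminus B(0,r)$ with $N_\infty(y)\le\sqrt k/\gamma$ and $N_j(y)\le r/2$. In particular $\diam(\C)\ge r$.

For $0\le t<r$ let $U_t$ be the component of $y$ in $\C\setminus B(0,t)$. The sets $U_t$ are nested, and each has a connected complement in $\C$. The open edges leaving $U_t$ join levels $t$ and $t+1$, so these cutsets are disjoint, and all their edges are counted by $N_\infty(y)$. For at least $r/2$ values of $t$, both $U_t$ and its complement have more than $j$ vertices. Let $f$ be the sum of $\one_{U_t}$ over these $t$. Then $f=0$ on more than $j$ vertices, $f\ge r/2$ on more than $j$ vertices, and $\sum_e|\nabla f(e)|^2\le\sqrt k/\gamma$. By the variational formula for the spectral gap, the relaxation time is at least $cjr^2\gamma/\sqrt k\ge c\gamma^7k^{3/2}$. Since $\Tm\ge(t_{\rm rel}-1)\log2$, see \cite[Chapter 12]{LP}, the proof is complete. \qed

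\subsection{Proof of Lemma \ref{ode}.}
We follow a path with two legs. On the first, $h=0$ and the percolation parameter $p'$ increases from $0$ to $p$. On the second, $p'=p$ and $h$ increases from $0$. The symbol $\chi$ always means $\chi(p)$. At a point of the path put $q'=p'd$ and
$$W(x,y)=q'\,\E_{p'}\big[z^{|\C(x)|};x\lr y\big],\qquad F=I+PW,\qquad g=W(0,0).$$
The matrix $W$ is positive semidefinite. Its row sum $X$ increases continuously along the path and equals $X(h)$ on the second leg. A dot denotes differentiation with respect to $\log X$.

All our matrices are invariant under the automorphisms of $G$. We write $\tr A=A(0,0)$ for the normalized trace and $\Sigma(A)$ for the row sum. The sign $\le$ compares entries and $\preceq$ compares quadratic forms. Put
$$W_\circ=W-gI,\qquad t_j=\tr W_\circ^j,\qquad\tau_j=\tr W^j .$$
Cutting the first edge from $x$ towards $y$ gives $W_\circ\le gPW$. So the entries of $W_\circ$ are at most $X^2/d$, and
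\begin{equation}\label{crude}
t_j\le X^{j+1}/d .
\end{equation}
Call a point of the path \emph{regular} if $X\ge1$ and
\begin{equation}\label{regular}
g-q'\le10/\chi,\qquad d^{-1}+t_2+t_3+t_4/\chi\le\eta^3 .
\end{equation}
We will show that all points with $1\le X\le\chi L^{3/5}$ are regular.

\begin{lemma}\label{words}
At a regular point, let $A$ be a product of at most twelve letters $P$ and $W$, of which $j$ are $W$. If $x\ne y$, or if the product contains a $P$, then $A(x,y)$ is at most $C\eta$ for $j\le3$, at most $C\eta\min(\chi,X)$ for $j=4$, and at most $C\eta\chi X$ for $j=5$.
\end{lemma}

\noindent{\bf Proof.} Let $\|\cdot\|_r$ denote the Schatten norms for the normalized trace. By the polar decomposition, the entries of an invariant matrix are bounded by its norm $\|\cdot\|_1$. We have $g\le12$, $\|P\|_1\le\|P\|_2=d^{-1/2}$, $\|P\|_\infty=1$ and $\|W_\circ\|_\infty\le X$. The eigenvalues of $W_\circ$ are at least $-g$, so $\|W_\circ\|_3^3\le t_3+2gt_2\le C\eta^3$. Also $\|W_\circ\|_4^4\le\eta^3\chi$. Now expand each $W$ as $gI+W_\circ$ and apply H\"older's inequality to every term other than the multiple of the identity. \qed

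\medskip
For a nonnegative matrix $A$ define the quadratic form
$$\D_A(f)=\tfrac12\sum_{x,y}A(x,y)(f(x)-f(y))^2 .$$
We identify forms with symmetric matrices. Put $Q=W/X$, $\Delta=I-Q$ and $\Delta_0=I-P$, so that $\D_W=X\Delta$ and $\D_P=\Delta_0$. The errors in the gluing argument will contain the loop
$$\mathcal L=(W+PW)\,H\,WP,\qquad\text{where }H=F(I+\chi^{-1}PF^{\mathsf T}).$$
Expanding writes $\mathcal L$ as a sum of words with at most three letters $W$, plus $\chi^{-1}$ times a sum of words with at most four. Each word contains a $P$, so $\tr\mathcal L\le C\eta$ at a regular point. To a word $A_1\cdots A_r$ attach the form
$$f\mapsto\sum_{y_0,\dots,y_r:\,y_r=y_0}\ \prod_{i=1}^rA_i(y_{i-1},y_i)\sum_{i=1}^r(f(y_i)-f(y_{i-1}))^2 .$$
Let $\Lambda$ be the sum of these forms over the words of $\mathcal L$, with their coefficients.

Finally, let
$$V_{\piv}(x,y)=q'\,\E_{p'}\big[z^{|\C(x)|}\piv(x,y)\big].$$
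On the first leg put $V=q'\partial_{q'}W$, which equals $W+V_{\piv}$ by Russo's formula. On the second leg put $V=\partial_hW/(1+X)$. On both legs $\dot W=XV/\Sigma(V)$.

\begin{lemma}\label{glue}
The following hold at a regular point.
\begin{enumerate}
\item There is a matrix $\R$ with $0\le WF-V\le\R$ and $0\le WPW-V_{\piv}\le\R$ such that
$$\Sigma(\R)\le C\eta X^2,\qquad\D_\R\preceq CX^2(\eta\Delta+\eta\Delta_0+\Lambda).$$
\item On the second leg, suppose that $0\le f(j)\le z^k\one_{\{j\ge k\}}$ and $f(j)-f(j-i)\le z^k(1-z^{-i})$ for $0\le i<j$. Then
$$\sum_jj\mu_jf(j)\ge\sum_j\nu_jf(j)-C\eta X\sup_lz^l\,\overline{\mu^{(2)}}(l).$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} We drop the primes on $p$ and $q$. Cutting gives $V_{\piv}\le WPW$ and $\partial_hW\le(1+X)WF$, and hence $V\le WF$ on both legs. For the reverse bounds, let $f\ge0$ and let $f^*$ be increasing, with
\begin{equation}\label{fstar}
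f(j)\le f^*(j),\qquad f(j)-f(j-i)\le f^*(j)(1-z^{-i}).
\end{equation}
We use $f(j)=f^*(j)=z^j$ in (1) and $f^*(j)=z^k\one_{\{j\ge k\}}$ in (2).

Fix $x_1,x_2,x_3$. Consider a vertex $u=u_1$, a set $J\subset\{2,3\}$ with $x_i=u$ for $i\in\{2,3\}\setminus J$, and neighbors $u_i$ of $u$ for $i\in J$. For $i\in\{1\}\cup J$ let $A_i$ be the clusters of $u_i$ in independent configurations. Let $A_1'=A_1$, and let $A_i'$ be the cluster of $u_i$ in its own configuration after the earlier sets $A_j'$ have been removed from $G$. On the event that they are all nonempty, the sets $A_i'$ are distributed as distinct clusters of the $u_i$ in a single configuration.

Opening the edges $uu_i$ multiplies the probability of such a configuration by at least $p^{|J|}$ and makes these edges bridges. If $x_i\in A_i'$ for all $i$, then $u$, $J$ and the $u_i$ can be recovered from the new configuration, by cutting any spanning tree at the median of $x_1,x_2,x_3$. Therefore
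\begin{equation}\label{lower}
q\,\E\big[f(|\C(x_1)|);x_2,x_3\in\C(x_1)\big]\ge\sum_{u,J,(u_i)}qp^{|J|}\,\E\Big[f\Big(\sum_i|A_i'|\Big);x_i\in A_i'\ \forall i\Big].
\end{equation}
In the same way, for $f(j)=z^j$, the terms with $J=\{2\}$ summed over $x_3=u$ bound $V_{\piv}(x_1,x_2)$ from below. With $A_i$ in place of $A_i'$, the right sides become exactly the main terms in the lemma. It remains to bound the difference.

Fix spanning trees of the $A_i$ rooted at $u_i$. For $b\in A_i$ let $A_i(b)$ be the set consisting of $b$ and its descendants. Every vertex of $A_i\setminus A_i'$ lies in $A_i(b)$ for some $b\in A_i\cap A_j$ with $j<i$. Put $\theta_i(b)=1$ if $x_i\in A_i(b)$, and $\theta_i(b)=1-z^{-|A_i(b)|}$ otherwise. By \eqref{fstar} and the subadditivity of $t\mapsto1-z^{-t}$, the difference of the integrands is at most
$$f^*\Big(\sum_i|A_i|\Big)\one_{\{x_i\in A_i\ \forall i\}}\sum_{j<i}\ \sum_{b\in A_i\cap A_j}\theta_i(b).$$

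Fix $j,i,b$. Cut the tree of $A_j$ at the median $a$ of $u_j,x_j,b$. If $x_i\in A_i(b)$, cut the tree of $A_i$ at the median $a'=b$ of $u_i,x_i,b$. Otherwise first delete the edge from $b$ to its parent $b^-$, and then cut at the median $a'$ of $u_i,x_i,b^-$. The resulting function of the pieces is increasing.

Take $f^*(j)=z^j$. The piece $A_i(b)$, with its deleted edge, has weight
$$P(b^-,b)\,q\E[z^{|\C|}-1]=(g-q)P(b^-,b)\le10\chi^{-1}P(b^-,b).$$
So the sum over $b$ of the pieces between $a$ and $a'$ is at most $10H(a,a')$. Write $W_1=F_1=W$, and $W_i=PW$, $F_i=F$ for $i=2,3$. The total difference is at most
\begin{equation}\label{diagram}
10\sum_{j<i}\ \sum_{u,a,a'}W_j(u,a)H(a,a')W_i(u,a')\cdot F(a,x_j)F(a',x_i)F_l(u,x_l),
\end{equation}
where $l$ is the remaining index. For $V_{\piv}$ only the pair $(1,2)$ occurs, and the factor $F_3$ is absent.

Each term of \eqref{diagram} is a loop, dominated word by word by $\mathcal L$, with three legs attached. Summing over $x_3$ gives a factor $1+X$. Let $\R(x_1,x_2)$ be this sum divided by $1+X$. The bounds on $WF-V$ and $WPW-V_{\piv}$ follow, and $\Sigma(\R)\le C\eta X^2$. To bound $\D_\R$, split the increment of a test function from $x_1$ to $x_2$ along the two legs and the letters of the loop, and use Cauchy--Schwarz. The loop contributes at most $CX^2\Lambda$. The legs contribute at most $C\eta X(\D_W+\D_F)$, and $\D_F\preceq2X(\Delta+\Delta_0)$. This proves (1).

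For (2), fix $x_1=0$ and sum over $x_2$ and $x_3$. The total size of the two legs ending at these vertices has weight $\mu^{(2)}$. If the other pieces have total size $s$, these two legs contribute $z^k\,\overline{\mu^{(2)}}(k-s)\le z^s\sup_lz^l\,\overline{\mu^{(2)}}(l)$. The other pieces, now weighted by $z^s$, form a loop and one leg, and sum to at most $C\eta X$. \qed

\medskip
At a regular point we therefore have $\Sigma(V)\ge(1-C\eta)X(1+X)$, and
\begin{equation}\label{wdot}
0\le\dot W\le\frac{1+C\eta}{1+X}\,(W+WPW).
\end{equation}
Since $\tr(W^{j+1}P)\le\tau_{j+1}$, it follows that
\begin{equation}\label{traces}
\dot t_j,\ \dot\tau_j\le j\,\frac{1+C\eta}{1+X}\,(\tau_j+\tau_{j+1}).
\end{equation}
We also have
\begin{equation}\label{Lambda}
0\preceq\Lambda\preceq C\eta I,\qquad\Lambda\preceq C\eta X(\Delta+\Delta_0),\qquad\dot\Lambda\preceq C\eta(\Delta+\Delta_0).
\end{equation}
The first bound follows from $\tr\mathcal L\le C\eta$. For the second, note that a nonzero increment across one letter has distinct endpoints, so Lemma \ref{words} bounds the rest of the loop.

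For the third bound, substitute \eqref{wdot}, using Cauchy--Schwarz when the increment lies across the differentiated letter. This gives $C/X$ times the forms of words with at most one extra $W$. If the increment is across a $W$, that letter gives $X\Delta$ and the rest of the loop, with its coefficient, gives $C\eta$. If it is across a $P$, that letter gives $\Delta_0$ and the rest gives $C\eta X$.

The next lemma is an infrared bound with a small loss in the exponent. Let $\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $\Delta_0$.

\begin{lemma}\label{spectrum}
Let $0<\theta\le10^{-3}$ and $\alpha=1-16\theta$, and let $\eta$ be small in terms of $\theta$. Suppose that the path is regular from $X=1$ up to a point where $X\ge1/\theta$. At that point, $W$ has at most $\#\{i:\gamma_i<C_\theta X^{-\alpha}\}$ eigenvalues larger than $X/20$.
\end{lemma}

\noindent{\bf Proof.} We have $\dot\Delta=\D_V/\Sigma(V)-\Delta$ and $\Sigma(V)\le X(1+X)$. Also $\D_V\succeq\D_{WPW}-\D_\R$ and
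$$\D_{WPW}=X^2(I-QPQ)=X^2(2\Delta-\Delta^2+Q\Delta_0Q).$$
Since $Q+\Delta=I$, $0\preceq\Delta\preceq I$ and $0\preceq\Delta_0\preceq2I$, we have $\Delta_0\preceq2Q\Delta_0Q+4\Delta$. Hence
$$\tfrac X{1+X}\,Q\Delta_0Q\succeq6\theta\,Q\Delta_0Q\succeq3\theta\Delta_0-12\theta\Delta .$$
For $X\ge1/\theta$, Lemma \ref{glue} now gives, with an absolute constant $C_1$,
$$\dot\Delta\succeq(1-15\theta)\Delta-\Delta^2+2\theta\Delta_0-C_1\Lambda .$$

To remove the last term, consider $Y=\Delta+\theta^2\Delta_0-4C_1\Lambda$. By \eqref{Lambda},
$$\dot Y\succeq\alpha\Delta-\Delta^2+\theta\Delta_0-C_1\Lambda .$$
We have $\alpha\Delta\succeq\alpha Y-\theta^2\Delta_0+2C_1\Lambda$. Using $\Lambda^2\preceq C\eta\Lambda$, we also have
$$\Delta^2\preceq(1+\theta)Y^2+\tfrac2\theta(\theta^2\Delta_0-4C_1\Lambda)^2\preceq(1+\theta)Y^2+8\theta^3\Delta_0+C_1\Lambda .$$
Combining the three bounds gives
$$\dot Y\succeq\alpha Y-(1+\theta)Y^2 .$$

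At $X=1/\theta$, the second bound in \eqref{Lambda} gives $Y\succeq\theta^2\Delta_0/2$. The eigenvalues $y_1\le\dots\le y_n$ of $Y$ are Lipschitz functions of $\log X$. Almost everywhere, $\dot y_i=\langle f,\dot Yf\rangle$ for some unit eigenvector $f$ of $y_i$, and so $\dot y_i\ge\alpha y_i-(1+\theta)y_i^2$. Thus, whenever $\gamma_i>0$, the eigenvalue $y_i$ stays positive and
$$\frac1{y_i}\le\frac{1+\theta}\alpha+\frac2{\theta^2\gamma_i}(\theta X)^{-\alpha}.$$
If $\gamma_i\ge C_\theta X^{-\alpha}$ then $y_i\ge0.97$. Since $Y\preceq\Delta+2\theta^2I$, the $i$th smallest eigenvalue of $\Delta$ is then at least $19/20$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{ode}.} By Lemma \ref{glue} it suffices to show that all points with $1\le X\le\chi L^{3/5}$ are regular. By continuity it is enough to show that \eqref{regular} holds strictly at $X=1$, and also at any later point of this range up to which the path is regular.

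On the first leg $g=q'$. On the second leg $dg/dh=X$. While $X\le1$ on this leg we have $g\le1$ and $\chi\le2$. Afterwards $dg/dX\le2/X^2$, by regularity. Since $\max(1,q\chi)\ge\chi/2$, we get $g-q\le6/\chi$. The second inequality of \eqref{regular} is strict at $X=1$ by \eqref{crude}. We now check it at later points.

\smallskip\noindent\emph{Proof under \eqref{heat}.} We may assume $D\le9$. Fix $\theta\le10^{-3}$ so that $\kappa=\alpha D/2>4$, and let $C'$ denote constants depending on $D$ and $K$. Apply \eqref{heat} at time $t=X^\alpha$. By Lemma \ref{spectrum}, for $X\ge1/\theta$ the proportion of eigenvalues of $W$ above $X/20$ is at most $C'(X^{-\kappa}+1/n)$. So
$$\tau_6\le X\tau_5/20+C'(X^{6-\kappa}+X^6/n),$$
and \eqref{traces} gives $\dot\tau_5\le\tau_5/3+C'(X^{5-\kappa}+X^5/n)$. As $5-\kappa\ge1/2$ and $\tau_5\le X^5$ initially, we conclude that $\tau_5\le C'(X^{5-\kappa}+X^5/n)$.

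Now use \eqref{traces} together with $\tau_j\le1+\tau_{j+1}$. We obtain in turn
$$\dot t_4,\ \dot\tau_4\le C'(X^{4-\kappa}+X^4/n),\qquad\tau_4\le C'(1+X^4/n),\qquad\dot t_2+\dot t_3\le C'(X^{-1}+X^3/n).$$
Use \eqref{crude} up to $X=X_1$ and integrate these bounds beyond that point. For any $X_1\ge1$ this gives
$$t_2+t_3+t_4/\chi\le3X_1^5/d+C'X_1^{4-\kappa}+C'L^{12/5}\chi^3/n .$$
Choosing $X_1$ large, then $a_0$ small and $L_0$ large, makes this and $d^{-1}$ smaller than $\eta^3/3$.

\smallskip\noindent\emph{Proof under \eqref{square}.} Here $\chi\ge L^3/K$ is large. (If $p=p_c$ then $L$ is bounded, so this case is excluded by the choice of $L_0$.) On the first leg $W_\circ\le2(T_p-I)$, so $t_2+t_3\le8a_0$ and $\tau_4\le16K\chi L^{-3}$. On the second leg, \eqref{traces} and $\tau_5\le X\tau_4$ give $\dot\tau_4\le\frac92\tau_4$. Along this leg $X$ starts above $\chi/2$ and grows by a factor of at most $2L^{3/5}$. Hence $t_4\le\tau_4\le CK\chi L^{-3/10}$. Integrating $\dot t_2+\dot t_3\le C(1+\tau_4)/X$ gives $t_2+t_3\le8a_0+CKL^{-3/10}$. Again it suffices to take $a_0$ small and $L_0$ large. \qed

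\subsection{Proof of Lemma \ref{tails}.}
Let $\phi(j)=(1-|j|/w)_+$. Its Fourier transform is the Fej\'er kernel, which satisfies
$$0\le\hat\phi(\omega)\le\frac{Cw}{1+w^2\omega^2}\quad(|\omega|\le\pi),\qquad\int_{-\pi}^\pi\hat\phi=2\pi .$$
For admissible $h$ define
$$M(h)=1+\max_{h'\le h\text{ admissible}}\ \max_l\ \frac1{wX(h')}\sum_j\nu_je^{h'j}\phi(j-l).$$
This function is continuous. At the smallest admissible $h$ it is at most $1+(1+X)^2/w\le C$. The main task is to show that it stays bounded.

\medskip\noindent\emph{Bounds in terms of $M=M(h)$.} By \eqref{hw},
$$z^{l-j}\one_{\{j\ge l\}}\le C\sum_{i\ge0}e^{-ci}\phi(j-l-iw).$$
So \eqref{tree} gives
\begin{equation}\label{u2}
z^l\sum_{j\ge l}j\mu_j\le CMwX .
\end{equation}
For $l\ge16\chi^2$, apply \eqref{u2} at the point $h'$ where $X(h')=\min(X,\sqrt l)$, and use \eqref{gap}. For $1\le l<16\chi^2$, \eqref{trunc} gives $z^l\bar\mu(l)\le C\chi$. Altogether,
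\begin{equation}\label{u1}
z^l\bar\mu(l)\le CMw\min\big((l+w)^{-1/2},\,X/(l+w)\big)\qquad(l\ge1).
\end{equation}
By \eqref{hw}, the block sums $b_i=\sum_{iw<j\le(i+1)w}\mu_jz^j$ then satisfy
\begin{equation}\label{blocks}
b_i\le CM\min\big(\sqrt{w/(i+1)},\,X/(i+1)\big)\qquad(i\ge0).
\end{equation}

Write $X_\omega=X(h+i\omega)$. Let $r\in\{5/2,3\}$ have conjugate exponent $r'$, and let $J$ be an interval of length at most $1/w$ with center $\omega_0$. Convolve the sequence $\mu_jz^je^{i\omega_0j}$ with $w^{-1}\one_{[0,w)}$, whose Fourier transform has modulus at least $1/2$ on $[-1/w,1/w]$. The result has $\ell^{r'}$ norm at most $2w^{-1/r}\|b\|_{r'}$. By the Hausdorff--Young inequality and \eqref{blocks},
$$\int_J|X_\omega|^r\,d\omega\le Cw^{-1}\|b\|_{r'}^r\le CM^rX^{r-2}.$$
Let $R$ be a large absolute constant, to be fixed below, and let $\eta$ be small in terms of $R$. Summing over intervals $J$ gives
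\begin{equation}\label{HY}
\int_{-\pi}^\pi|X_\omega|^{5/2}\hat\phi\le CM^{5/2}wX^{1/2},\qquad\int_{R/w<|\omega|\le\pi}|X_\omega|^3\hat\phi\le CM^3wX/R .
\end{equation}

\medskip\noindent\emph{Low frequencies.} Let $\beta_j=j^je^{-j}/j!$ and $\Xi(u)=\sum_{j\ge1}\beta_je^{-uj}$ for $\operatorname{Re}u>0$. By Lagrange inversion, $\Xi=t/(1-t)$ where $te^{-t}=e^{-1-u}$. Hence $-\Xi'=\Psi(\Xi)$. The $\beta_j$ are decreasing and of order $j^{-1/2}$, so summation by parts gives $|\Xi(u-i\omega)|\le C|\omega|^{-1/2}$ for $u>0$ and $|\omega|\le\pi$. Define $u=u(h)>0$ by $\Xi(u)=X(h)$. Then $u$ is of order $X^{-2}$, and $du/dh=-1+O(\eta)$ by Lemma \ref{ode}.

Consider the functions $t\mapsto X(h-t/X^2)/X$ and $t\mapsto\Xi(u+t/X^2)/X$ on $\operatorname{Re}t\ge0$. They are analytic, bounded by $1$ and $4$-Lipschitz, and they differ by at most $C\eta$ on a real interval $[0,c]$. By the Arzel\`a--Ascoli theorem and the identity theorem, their difference tends to zero on compact sets as $\eta\to0$, uniformly in everything else. So for small $\eta$,
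\begin{equation}\label{major}
|X_\omega-\Xi(u-i\omega)|\le R^{-3}X\qquad(|\omega|\le4R^2/X^2).
\end{equation}

\medskip\noindent\emph{Intermediate frequencies.} Suppose $4R^2/X^2<|\omega|\le\min(\pi,R/w)$. We claim that
\begin{equation}\label{minor}
|X_\omega|\le CX/R .
\end{equation}
Let $h'<h$ be the point where $X(h')^2=4R^2/|\omega|$. It is admissible, $X(h')\ge R$, and \eqref{minor} holds there by \eqref{major}. For $\zeta=h+i\omega$,
$$\Psi(X(\zeta))-X'(\zeta)=(1-e^{-\zeta})\sum_{l\in\Z}e^{\zeta l}\Big(\bar\nu(l)-\sum_{j\ge l}j\mu_j\Big).$$
The brackets are nonnegative by \eqref{tree}, and $|1-e^{-\zeta}|\le CR(1-e^{-h})$ by \eqref{hw}. Comparing with $\omega=0$ and using Lemma \ref{ode}, we see that the left side has modulus at most $CR\eta X^3$. The same holds at every point between $h'$ and $h$. On that interval $y=|X_\omega|/X$ therefore satisfies
$$\dot y\le-y+2(y+1/R)^3+CR\eta .$$
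If $R$ is large and $\eta\le R^{-2}$, then $y$ remains below $C/R$. This proves \eqref{minor}.

\medskip\noindent\emph{Conclusion.} The sequences $\nu_jz^j$ and $j\beta_je^{-uj}$ have Fourier transforms $\Psi(X_\omega)$ and $\Psi(\Xi(u-i\omega))$. We integrate the modulus of their difference against $\hat\phi$. By \eqref{major}, the low frequencies contribute at most $CwX/R$. Other frequencies exist only if $X\ge R$, and for them we use $|\Psi(x)|\le4(1+|x|^3)$. The constant term and the term $|\Xi|^3$ contribute at most $CwX/R$. The term $|X_\omega|^3$ is bounded by \eqref{HY} and \eqref{minor}. Hence for all $l$,
\begin{equation}\label{llt}
\Big|\sum_j\big(\nu_jz^j-j\beta_je^{-uj}\big)\phi(j-l)\Big|\le CR^{-1/2}M^3wX .
\end{equation}
Since $j\beta_je^{-uj}\le CX$, we get $M\le C+CR^{-1/2}M^3$. For large $R$, continuity forces $M\le C$ for all admissible $h$.

The first and third bounds of the lemma are now \eqref{u2} and \eqref{u1}. By \eqref{blocks}, the sequence $\mu^{(2)}_jz^j$ has mass at most $Cw$ on every interval of length $w$. With \eqref{hw} this gives the second bound.

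Finally let $X^2=k$, $l=k+w-1$ and $f(j)=z^j\phi(j-l)$. This function is supported in $[k,k+2w-2]$. By \eqref{llt}, for large $R$ we have $\sum_j\nu_jf(j)\ge cwX$. By \eqref{hw}, $f\le Cz^k$ and
$$f(j)-f(j-i)\le Cz^k\min(1,i/w)\le Cz^k(1-z^{-i}).$$
So Lemma \ref{glue}(2) applies to $f/C$, and gives
$$Ck^2\cdot qz^kS(k)\ge\sum_jj\mu_jf(j)\ge(c-C\eta)wX .$$
This is the required lower bound. \qed

\subsection{Proof of Theorem \ref{sharp}.}\label{s:sharp}
We construct graphs that look one-dimensional on the scale of $\C_1$, so that self-avoidance stretches this component. We may assume $6<D<8$. Fix $\gamma$ with $2/7<\gamma<2/(D-1)$. Let $N$ be a large prime and put $\alpha=\lceil N^{1-\gamma}\rceil/N$. Let $r$ be very large in terms of $N$, and choose distinct primes $r_0,\dots,r_9\in[r,2r]$.

Let $G$ be the Cayley graph of the cyclic group $\Z_{r_0}\times\Z_N\times\prod_{i=1}^9\Z_{r_i}$ with the $2N$ generators $\pm(1,a,v_a)$, $a\in\Z_N$. Here $v_a$ is the $i$th unit vector for exactly $\alpha N$ values of $a$, for each $i=1,\dots,9$, and $v_a=0$ otherwise. Call a generator \emph{rare} if $v_a\ne0$.

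\medskip\noindent\emph{The hypotheses.} At a character that is nontrivial on $\Z_N$ we have $|\hat P|\le18\alpha$. At the other characters, indexed by $(\omega_0,\omega)\in[-\pi,\pi]\times[-\pi,\pi]^9$, we have $1-\hat P\ge c(\omega_0^2+\alpha|\omega|^2)$. For large $r$, the nontrivial characters of the second kind contribute to $n^{-1}\sum(1-\hat P)^{-D/2}$ at most
$$\frac CN\int(\omega_0^2+\alpha|\omega|^2)^{-D/2}\,d\omega_0\,d\omega\le\frac CN\alpha^{-(D-1)/2}\longrightarrow0\qquad(N\to\infty).$$
Since $e^{-tx}\le C(tx)^{-D/2}$, this proves \eqref{heat} with $K$ independent of $N$.

It also shows that the sum $n^{-1}\sum\hat P^2(1-\hat P)^{-3}$ over nontrivial characters tends to zero. The main theorem of \cite{BCHSS2} states that for a Cayley graph of a cyclic group, if this sum and $1/d$ are at most $b$, and $b$ and $\lambda$ are small, then \eqref{triangle} holds with $a_0=13b+10\lambda^3$. So \eqref{triangle} holds for small $\lambda$ and large $N$.

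\medskip\noindent\emph{Most subtrees are long.} Put $\beta=\log N$ and $k=\lceil(\beta N)^{4/7}\rceil$. Call a tree with $k$ vertices \emph{short} if its diameter is at most $\beta^{1/20}\sqrt k$. Take a uniform labeled tree on $\{1,\dots,k\}$. Map it into $G$ by sending $1$ to $0$ and assigning independent uniform generators to its edges. Conditioned on the map being injective, the image is a uniform $k$-vertex subtree of $G$ containing $0$. We show that
\begin{equation}\label{inj}
\prob(\text{injective and short})\le C\exp(-\beta^{3/5}),\qquad\prob(\text{injective})\ge\exp(-C\beta^{4/7}).
\end{equation}
Let $s_v\in\Z$ be the first coordinate of the image of $v$, and let $\mathcal I$ be the number of ordered pairs $u\ne v$ with $s_u=s_v$. Given the tree and $s$, the second coordinates of the vertices other than $1$ are independent and uniform. So the projection to the first two coordinates is injective with conditional probability between $e^{-\mathcal I/N}$ and $e^{-\mathcal I/(2N)}$.

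For the first bound in \eqref{inj}, condition on a short tree. Two vertices at distance $t$ can have the same projection and different images only if a rare generator lies between them. This has probability at most $t^{-1/2}\cdot9\alpha t/N$. The sum over all pairs is at most $N^{-c}$ for some $c=c(\gamma)>0$, because $\gamma>2/7$. By Hoeffding's and Markov's inequalities, except with probability $4\exp(-\beta^{2/3-1/20}/2)$, at least half of the vertices have $|s_v|\le\beta^{1/3}k^{1/4}$. In that case $\mathcal I/N\ge c\beta^{2/3}$, by Cauchy--Schwarz. The first bound follows.

For the second bound, let $\ell$ be the number of vertices on the path from $1$ to $2$, which we call the spine. There are $jk^{k-j-1}$ forests on $k$ labeled vertices with $j$ given roots, so
$$\prob(\ell=j)=\frac jk\prod_{i=2}^{j-1}\Big(1-\frac ik\Big).$$
With $\sigma=\beta^{2/7}$, the event $\sigma\sqrt k\le\ell\le2\sigma\sqrt k$ thus has probability at least $e^{-4\sigma^2}$. Condition on a spine of such a length. Change the law of the increments of $s$ along the spine so that they have mean $m=\sigma^{1/2}k^{-1/4}$. The relative entropy of the new law is at most $\ell m^2\le2\sigma^2$. We bound the mean of $\mathcal I$ under the new law.

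The trees hanging from the spine are exchangeable, and a walk with drift $m$ visits any site at most $1/m$ times in expectation. So pairs in different hanging trees contribute at most $2k^2/(\ell m)\le Ck^{7/4}\sigma^{-3/2}$. Next consider pairs in the same hanging tree. Suppose their paths to the spine share $i_0$ edges and have $i_1$ and $i_2$ further edges, and put $t=i_0+i_1+i_2$. By the forest formula, the expected number of such pairs is at most $(\ell+t)e^{-t\ell/k}$. Each has $s_u=s_v$ with probability at most $(i_1+i_2)^{-1/2}$. These pairs contribute at most
$$C\sum_{t\ge1}t^{3/2}(\ell+t)e^{-t\ell/k}\le Ck^{5/2}\ell^{-3/2}\le Ck^{7/4}\sigma^{-3/2}.$$
By Jensen's inequality, $\E e^{-\mathcal I/N}\ge\exp(-6\sigma^2-C\beta\sigma^{-3/2})$ under the original law. This is the second bound in \eqref{inj}.

\medskip\noindent\emph{Percolation.} By \eqref{inj} and transitivity, the proportion of short trees among the $k$-vertex subtrees of $G$ is $o(1/\beta)$. Choose $p$ so that the expected number of open $k$-vertex subtrees is $\beta$. For fixed $N$ and $r\to\infty$, this $p$ is of order $n^{-1/(k-1)}$, and in particular $p<p_c$. The expected number of open connected subgraphs with between $k$ and $2k$ edges is $O(np^k)\to0$. So for large $r$, the number of open $k$-vertex subtrees has variance at most $\beta+1$.

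Now let $N\to\infty$. With probability tending to one there is an open $k$-vertex subtree, none of them is short, and no component has $k$ or more edges. Then $\C_1$ is a tree with $k$ vertices and diameter larger than $\beta^{1/20}\sqrt k$. \qed

\end{document}
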